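# What Does Each Propositional Quantifier Cost on Trees?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednarczyk and Demri proved that satisfiability is Tower-complete for $\mathsf{QCTL}^t_{\mathbf X}$, modal logic with propositional quantifiers on trees. We determine the exact complexity for every number $k$ of quantifier blocks and every modal depth $d$. With $m=\min(k,d)$, satisfiability of $\Pi_k$ formulae is complete for level $k-m+1$ of the weak $m$-fold exponential hierarchy. In particular, it is $k$-NExpTime-complete at unrestricted depth. We also show that two propositional variables suffice for Tower-hardness, whereas the one-variable fragment is NExpTime-complete. For quantified $\mathsf{S4}$, $\mathsf{K4}$ and $\mathsf{GL}$ on trees, the threshold is again two variables, and the prenex $\Pi_k$ fragment is ExpSpace-complete for $k=1$ and $(k+1)$-ExpTime-complete for $k\ge2$.

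## 1. Introduction

**Propositional quantification on trees.** Over arbitrary Kripke structures, $\mathsf K$ with propositional quantifiers is undecidable [Fin70]. Over trees, even quantified $\mathsf{CTL}$ is decidable. Laroussinie and Markey [LM14] showed that its prenex $\Pi_k$ fragment is $(k+1)$-ExpTime-complete. Bednarczyk and Demri [BD22] then proved that satisfiability is Tower-complete already with $\mathbf{EX}$ as the only temporal operator. They transferred this result to $\mathbf{EF}$ and to several modal logics, and proved $\mathrm{AExp}_{\rm pol}$-completeness for $\mathbf{EX}$ on trees of bounded degree.

Later work restricted the modal depth. With $\mathbf{EF}$, depth two is already Tower-hard [Man20]. With $\mathbf{EX}$, Fervari and Mansutti [FM22] showed that depth $d$ is complete for $d$-$\mathrm{AExp}_{\rm pol}$, that is, for $d$-fold exponential time with polynomially many alternations.

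**Our motivations.** These results do not give the cost of a fixed number of quantifier blocks when $\mathbf{EX}$ is the only operator, nor how this cost interacts with modal depth. They also do not say how many variables are needed for non-elementary behaviour. We answer these questions.

**Our contributions.**

- We classify $\mathsf{QCTL}^t_{\mathbf X}$ by alternation and modal depth simultaneously (Theorem 4.3). The table shows the first cases. All entries are completeness results, and only the last row comes from [FM22, BD22].

| | $d=1$ | $d=2$ | $d=3$ | unrestricted $d$ |
|---|---|---|---|---|
| $\Pi_1$ | NExpTime | NExpTime | NExpTime | NExpTime |
| $\Pi_2$ | $\Sigma_2^{1\rm Exp}$ | 2-NExpTime | 2-NExpTime | 2-NExpTime |
| $\Pi_3$ | $\Sigma_3^{1\rm Exp}$ | $\Sigma_2^{2\rm Exp}$ | 3-NExpTime | 3-NExpTime |
| all formulae | $\mathrm{AExp}_{\rm pol}$ | 2-$\mathrm{AExp}_{\rm pol}$ | 3-$\mathrm{AExp}_{\rm pol}$ | Tower |

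- On trees of bounded degree, the $\Pi_k$ fragment is $\Sigma_k^{1\rm Exp}$-complete (Theorem 4.4).
- The main theorem of [BD22] holds with two propositional variables, and this is optimal (Theorem 5.2).
- For the transitive logics of [BD22], we determine the variable threshold and the complexity of every prenex level (Theorem 6.1).

Several ingredients are borrowed. Nested counters go back to Stockmeyer [Sto74], and we arrange them on trees as in [BD22]. Our profiles are an instance of the composition method [She75]. Lemma 3.3 is the counting argument for trees of bounded height of [EGT12, GH15]. Storing variables in attached gadgets is a familiar technique [Hal95, RS18]. The exact bounds come from Lemma 3.2, which saves an exponential in the width of models, and from a description of counters that spends one quantifier block per level.

## 2. Preliminaries

### 2.1 Logics and fragments

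Trees are rooted and finitely branching, and their nodes are labelled by sets of variables. A tree is *serial* if every node has a child. A *$P$-variant* of a tree differs from it only on the variables in $P$.

Formulae are built from variables with Boolean connectives, $\Diamond$ (that is, $\mathbf{EX}$) and $\exists p$. The duals are $\Box$ and $\forall p$. The formula $\exists p\,\phi$ holds at a node if $\phi$ holds there in some $\{p\}$-variant. A formula is *satisfiable* if it holds at the root of some tree. On serial trees this logic is $\mathsf{QCTL}^t_{\mathbf X}$, also called $\mathsf{QKD}^t$. On finite trees it is $\mathsf{QK}^t$. **The results of Sections 3–5 hold for both.**

A formula of modal depth $\delta$ depends only on the *truncation* of the tree to the nodes of depth at most $\delta$. The truncations of serial trees are the finite trees whose leaves all have depth $\delta$.

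Let $\Sigma_0=\Pi_0$ be the quantifier-free formulae. Let $\Sigma_{k+1}$ be the closure of $\Sigma_k\cup\Pi_k$ under $\wedge,\vee,\Diamond,\Box,\exists$, and define $\Pi_{k+1}$ with $\forall$ in place of $\exists$. A formula is classified after pushing negations inwards.

On trees, both quantifiers commute with $\Diamond$ and $\Box$, because the subtrees of distinct children can be relabelled independently [BD22]. After renaming bound variables, the prefixes of two conjuncts or disjuncts can be merged block by block. Hence every $\Sigma_k$ or $\Pi_k$ formula can be put in polynomial time into prenex form, with $k$ possibly empty blocks and the same modal depth.

Dropping a leading existential block preserves satisfiability, so $\Sigma_{k+1}$ and $\Pi_k$ have the same complexity. For $k=0$ this is plain modal satisfiability [Lad77, Hal95], so we assume $k\ge1$.

### 2.2 Complexity classes and a tiling problem

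Let $t(0,n)=n$ and $t(m+1,n)=2^{t(m,n)}$. A quantity is *$m$-exponential* if it is at most $t(m,p(n))$ for some polynomial $p$. The class $\Sigma_j^{m\rm Exp}$ consists of the problems solved by alternating machines in $m$-exponential time with at most $j$ phases, the first being existential. Thus $\Sigma_1^{m\rm Exp}=m$-NExpTime. Reductions run in polynomial time, except that Tower-hardness allows elementary reductions [Sch16].

Fix $m,j\ge1$. The following problem is a variant of the one in [BMMP17]. An instance consists of $n$ in unary, a set $\Gamma$ of tiles, relations $H,V\subseteq\Gamma^2$, and subsets $\Gamma_L$, $\Gamma_R$ and $\Gamma_e$ of $\Gamma$, for $e\in\{0,1\}^j$.

Put $N=t(m,n)$. Words $w_1,\dots,w_j\in\{0,1\}^N$ are *tileable* if some $\sigma:[0,N)^2\to\Gamma$ respects $H$ horizontally and $V$ vertically, and satisfies
$$\sigma(0,b)\in\Gamma_L,\qquad \sigma(N-1,b)\in\Gamma_R,\qquad \sigma(a,0)\in\Gamma_{w_1(a)\cdots w_j(a)}$$
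for all $a,b$. The instance is *positive* if $\exists w_1\forall w_2\cdots Qw_j$ the words are tileable (for odd $j$) or not tileable (for even $j$).

**Lemma 2.1.** *Deciding whether an instance is positive is $\Sigma_j^{m\rm Exp}$-hard.*

*Proof.* Take a machine for the class and an input $x$. A deterministic one-tape machine $M_x$, of size polynomial in $|x|$, starts with $w_1,\dots,w_j$ on $j$ tracks. It simulates the run whose choices in phase $i$ are read from $w_i$. For a suitable $n$ polynomial in $|x|$, it halts in fewer than $N-1$ steps. For even $j$, exchange acceptance and rejection. Let halting configurations repeat.

Write the state in the scanned cell, and write $\#$ beyond both ends of the tape. A tile is a triple of symbols whose middle symbol is not $\#$ and carries no rejecting state. The constraints are as follows.

- $H$ says that adjacent triples overlap correctly.
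- $V$ says that the upper middle symbol is the one computed from the lower triple.
- Tiles in $\Gamma_L$ begin with $\#$, and tiles in $\Gamma_R$ end with $\#$.
- Tiles in $\Gamma_e$ have middle letter $e$, carrying the initial state if the left symbol is $\#$ and no state otherwise.

The only candidate tiling is the space-time diagram of $M_x$. It is a tiling exactly when $M_x$ accepts. ∎

## 3. How wide must a model be?

Fix $k$, and consider a prenex $\Pi_k$ formula $\phi=Q_kP_k\cdots Q_1P_1\,\psi$ of length $n$. Write $\Box$ as $\neg\Diamond\neg$, and let $D$ be the set of subformulae of $\psi$. In this section forests are finite, and labels mention only variables of $\phi$. We write $F+G$ for disjoint union, and $a(F)$ for the tree with root label $a$ and forest of children $F$.

### 3.1 Profiles

The *profiles* of a forest $F$ are
$$\tau_0(F)=\{\chi\in D:\chi\text{ holds at some root of }F\},$$
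$$\tau_{i+1}(F)=\{\tau_i(F'):F'\text{ is a }P_{i+1}\text{-variant of }F\}.$$
They lie in commutative monoids $M_i$. The monoid $M_0$ is $2^D$ under union, and $M_{i+1}$ is the powerset of $M_i$ under elementwise product. Note that $|M_i|\le t(i+1,n)$.

**Lemma 3.1.**

1. *$\tau_i(F+G)=\tau_i(F)\,\tau_i(G)$.*
2. *$\tau_i(a(F))$ depends only on $a$ and $\tau_i(F)$.*
3. *For a tree $T$, the profile $\tau_i(T)$ determines whether $T\models Q_iP_i\cdots Q_1P_1\psi$. For $i\ge1$, this is decidable in time polynomial in $|T|$ and $i$-exponential in $n$.*

*Proof.* Item 1 follows by induction, as variants of $F$ and $G$ are chosen independently.

For item 2, the label $a$ and $\tau_0(F)$ determine the subformulae true at the root. This gives a map $f^0_a$. Then take
$$f^{i+1}_a(X)=\{f^i_{a'}(x):x\in X,\ a'\text{ a }P_{i+1}\text{-variant of }a\}.$$

For item 3, let each quantifier block range over the corresponding level of the nested set $\tau_i(T)$, and test membership of $\psi$ at the bottom. Elements of $M_i$ have $i$-exponential size, and products and the maps $f_a^i$ are computable in $i$-exponential time. So $\tau_i(T)$ can be computed bottom-up within the stated bound. ∎

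### 3.2 Two bounds on the degree

The size of $M_k$ is $(k+1)$-exponential. Nevertheless, $k$-exponentially many factors determine any product. Put $c_0=n$ and $c_{i+1}=|M_i|(2c_i+1)$, so that $c_k$ is $k$-exponential.

**Lemma 3.2.** *Every finite family $(x_j)_{j\in J}$ in $M_i$ has a* core *of size at most $c_i$: a set $C\subseteq J$ such that $\prod_{j\in S}x_j=\prod_{j\in J}x_j$ whenever $C\subseteq S\subseteq J$.*

*Proof.* For $i=0$, choose one index for each element of the union.

Now let $(X_j)_{j\in J}$ be a family in $M_{i+1}$. For $y\in M_i$, call $j$ *$y$-idle* if $yx=y$ for some $x\in X_j$. For every $y\in M_i$, put the following indices into $C$:

- (a) if $y\in\prod_JX_j$, a core of size at most $c_i$ of one factorisation $y=\prod_Jx_j$ with $x_j\in X_j$;
- (b) $c_i+1$ indices that are not $y$-idle, or all such indices if there are fewer.

Then $|C|\le c_{i+1}$. Let $C\subseteq S\subseteq J$. By (a), $\prod_JX_j\subseteq\prod_SX_j$.

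Conversely, let $y=\prod_Sx_j$ with $x_j\in X_j$. Take a core $C'\subseteq S$ of this factorisation with $|C'|\le c_i$. For $j\in S\setminus C'$ we have $yx_j=\prod_{l\in C'\cup\{j\}}x_l=y$. Hence at most $c_i$ indices of $S$ are not $y$-idle. By (b), all indices that are not $y$-idle must then belong to $C$. So every $j\in J\setminus S$ is $y$-idle. Multiplying $y$ by the corresponding witnesses shows that $y\in\prod_JX_j$. ∎

**Lemma 3.3.** *Fix $h$. Every forest of trees of height at most $h$ has a subforest with the same $\tau_k$ and $(h+1)$-exponentially many trees.*

*Proof.* Let $g_h$ be the maximum, over $i\le k$, of the number of profiles $\tau_i(T)$ of trees of height at most $h$. We claim that each such profile $x$ satisfies $x^e=x^{e+1}$ for $e=g_h^{\,i}$.

This is clear for $i=0$. A profile $X=\tau_{i+1}(T)$ is a nonempty set of at most $g_h$ profiles of level $i$. In a product of $g_he$ elements of $X$, some element occurs at least $e$ times, and can be duplicated. In a product of $g_he+1$ elements, some element occurs at least $e+1$ times, and one copy can be deleted. So $X^{g_he}=X^{g_he+1}$, proving the claim.

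It therefore suffices to keep $g_h^k$ trees of each profile, and $g_h^{k+1}$ trees in all. The claim and Lemma 3.1 also give
$$g_0\le2^n,\qquad g_{h+1}\le2^n(g_h^k+1)^{g_h}.$$
Hence $g_h$ is $(h+1)$-exponential. ∎

**Proposition 3.4.** *Let $1\le d\le\infty$ and $m=\min(k,d)$. Satisfiability of $\Pi_k$ formulae of modal depth at most $d$ is in $\Sigma^{m\rm Exp}_{k-m+1}$.*

*Proof.* Truncate a model at the modal depth of $\phi$. At each inner node, keep a nonempty set of $m$-exponentially many children whose forest has the same $\tau_k$. This is possible by Lemma 3.2 if $k\le d$, and by Lemma 3.3 with $h=d-1$ otherwise.

By Lemma 3.1, the result still satisfies $\phi$. No new leaves appear. Its height is at most $n$, so its size is $m$-exponential.

The algorithm guesses such a tree, with all leaves at full depth in the serial case. It then chooses interpretations of the $k-m$ outer blocks, universally and existentially in turn. Finally, it evaluates the $m$ inner blocks deterministically by Lemma 3.1. ∎

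## 4. Matching lower bounds

### 4.1 Overview of the method

We enforce $t(m,n)$ children with modal depth $m$ and only $m$ quantifier blocks. We avoid the local nominals of [BD22], since testing that a set is a singleton already costs a block. Instead, our comparisons apply to arbitrary sets of nodes. We also avoid saying that every number has a successor, which would cost another block. A diagonal argument replaces that statement.

Fix $n\ge1$. We use variables $p^s_i$ and $\mathit{val}^s$, for $s\in\{1,2\}$ and $i<n$. An *$\ell$-counter* is a node carrying two *values*, each with $t(\ell,n)$ bits. Its first value is called its *address*.

Every node is a $0$-counter, and the bits of its $s$-th value are $p_0^s,\dots,p^s_{n-1}$. A node is an $(\ell+1)$-counter if:

- (C1) its children are $\ell$-counters;
- (C2) every pair in $[0,t(\ell+1,n))^2$ is the pair of values of some child;
- (C3) children with equal addresses agree on $\mathit{val}^1$ and $\mathit{val}^2$.

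Bit $i$ of its $s$-th value is the truth value of $\mathit{val}^s$ at the children with address $i$.

By induction, every pair of values is carried by an $\ell$-counter whose leaves all have depth $\ell$. The extreme values are defined without quantifiers:
$$\mathrm{zero}^s_0=\textstyle\bigwedge_i\neg p_i^s,\quad \mathrm{max}^s_0=\bigwedge_ip_i^s,\quad \mathrm{zero}^s_{\ell+1}=\Box\neg\mathit{val}^s,\quad \mathrm{max}^s_{\ell+1}=\Box\mathit{val}^s.$$

### 4.2 Comparing counters

The next formulae are evaluated at a node whose descendants at distance $h$ are counters of the indicated level. Propositional formulae $X,Y$ select sets of these descendants. Bound variables are fresh, and $\langle X;\chi\rangle$ abbreviates $\Diamond^h(X\wedge\Diamond\chi)$. Define
$$\mathrm{eq}^s_{0,h}(X)=\bigwedge_{i<n}\neg\big(\Diamond^h(X\wedge p^s_i)\wedge\Diamond^h(X\wedge\neg p_i^s)\big),$$
$$\mathrm{eq}^s_{\ell+1,h}(X)=\forall U\Big(\mathrm{eq}^1_{\ell,h+1}(U)\to\neg\big(\langle X;U\wedge\mathit{val}^s\rangle\wedge\langle X;U\wedge\neg\mathit{val}^s\rangle\big)\Big).$$

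For successors, let $\oplus$ denote exclusive or, and put
$$\mathrm{carry}(\alpha,\beta,\alpha',\beta')=\big((\alpha'\oplus\beta')\leftrightarrow(\alpha\wedge\neg\beta)\big).$$
If $a$ is not the maximal value, then $b=a+1$ exactly when their bits satisfy $a_0\oplus b_0$ and all the conditions $\mathrm{carry}(a_i,b_i,a_{i+1},b_{i+1})$. Put
$$\mathrm{pre}^s_{\ell,h}=\Diamond^h(X\wedge\neg\mathrm{max}^s_\ell)\wedge\Diamond^hY\wedge\mathrm{eq}^s_{\ell,h}(X)\wedge\mathrm{eq}^s_{\ell,h}(Y).$$
With $x_i=\Diamond^h(X\wedge p_i^s)$ and $y_i=\Diamond^h(Y\wedge p_i^s)$, define
$$\mathrm{succ}^s_{0,h}(X,Y)=\mathrm{pre}^s_{0,h}\wedge(x_0\oplus y_0)\wedge\bigwedge_{i<n-1}\mathrm{carry}(x_i,y_i,x_{i+1},y_{i+1}).$$
With $x[U]=\langle X;U\wedge\mathit{val}^s\rangle$ and $y[U]=\langle Y;U\wedge\mathit{val}^s\rangle$, define
$$\begin{aligned}\mathrm{succ}^s_{\ell+1,h}(X,Y)={}&\mathrm{pre}^s_{\ell+1,h}\wedge\big(x[\mathrm{zero}^1_\ell]\oplus y[\mathrm{zero}^1_\ell]\big)\wedge{}\\&\forall U,U'\Big(\mathrm{succ}^1_{\ell,h+1}(U,U')\wedge\langle X;U\rangle\wedge\langle Y;U\rangle\wedge\langle X;U'\rangle\wedge\langle Y;U'\rangle\\&\qquad\qquad\to\mathrm{carry}\big(x[U],y[U],x[U'],y[U']\big)\Big).\end{aligned}$$

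**Lemma 4.1.** *The formulae $\mathrm{eq}^s_{\ell,h}$ and $\mathrm{succ}^s_{\ell,h}$ are in $\Pi_\ell$ and have modal depth at most $h+\ell$. The first says that all $X$-nodes have the same $s$-th value. The second says that both sets are nonempty and that, for some $a$, all $X$-nodes have $s$-th value $a$ and all $Y$-nodes have $s$-th value $a+1$.*

*Proof.* We use induction on $\ell$; the case $\ell=0$ is immediate. Each recursive call occurs negatively under a universal block, which gives the syntactic claims.

Two $X$-nodes have different $s$-th values exactly when they have children with equal addresses and opposite $\mathit{val}^s$. This is what a counterexample $U$ to $\mathrm{eq}$ provides, and two such children form a counterexample.

For $\mathrm{succ}$, the conjunct $\mathrm{pre}$ says that the two sets are nonempty and have common values $a$ and $b$, with $a$ not maximal. The next conjunct says $a_0\oplus b_0$. If $U,U'$ satisfy the premise, their nodes have addresses $i$ and $i+1$ for some $i$, and the four arguments of $\mathrm{carry}$ evaluate to $a_i,b_i,a_{i+1},b_{i+1}$. Every $i$ arises, by taking all nodes with these two addresses. ∎

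### 4.3 Enforcing counters

Condition (C2) is expressed by
$$\mathrm{all}_1=\forall(q_i^s)_{s,i}\Big(\bigwedge_{s,i}(\Box q_i^s\vee\Box\neg q_i^s)\to\Diamond\bigwedge_{s,i}(p_i^s\leftrightarrow q_i^s)\Big),$$
$$\begin{aligned}\mathrm{all}_{\ell+2}=\forall Z^1,Z^2\Big(&\Box\Diamond(Z^1\vee Z^2)\to{}\\&\bigvee_s\exists U\big(\mathrm{eq}^1_{\ell,2}(U)\wedge\Diamond^2(U\wedge Z^s\wedge\mathit{val}^s)\wedge\Diamond^2(U\wedge Z^s\wedge\neg\mathit{val}^s)\big)\Big).\end{aligned}$$
Let $\mathrm{cnt}_0=\top$ and
$$\mathrm{cnt}_{\ell+1}=\Box\mathrm{cnt}_\ell\wedge\mathrm{all}_{\ell+1}\wedge\forall U\Big(\mathrm{eq}^1_{\ell,1}(U)\to\bigwedge_s\neg\big(\Diamond(U\wedge\mathit{val}^s)\wedge\Diamond(U\wedge\neg\mathit{val}^s)\big)\Big).$$

**Lemma 4.2.** *The formula $\mathrm{cnt}_\ell$ is in $\Pi_\ell$, has modal depth $\ell$, and holds exactly at the $\ell$-counters.*

*Proof.* The syntactic claims follow from Lemma 4.1. By induction, the first and third conjuncts express (C1) and (C3). Clearly $\mathrm{all}_1$ expresses (C2) at level one.

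Now suppose that the children are $(\ell+1)$-counters. Call a set $Z^s$ of grandchildren *coherent* if its members with equal addresses agree on $\mathit{val}^s$. Then $\mathrm{all}_{\ell+2}$ fails exactly when there are coherent $Z^1,Z^2$ such that every child has a child in $Z^1\cup Z^2$.

Suppose that no child has values $(c^1,c^2)$. Let $Z^s$ consist of the grandchildren whose $\mathit{val}^s$ differs from the bit of $c^s$ at their address. These sets are coherent. Every child differs from $(c^1,c^2)$ in some bit, so it has a child in $Z^1\cup Z^2$.

Conversely, take such coherent sets. Choose bit $i$ of $c^s$ opposite to $\mathit{val}^s$ on the members of $Z^s$ with address $i$, and arbitrarily if there are none. A child with values $(c^1,c^2)$ would have no child in $Z^1\cup Z^2$. Hence this pair is missing. ∎

### 4.4 The classification

**Theorem 4.3.** *Let $k\ge1$, $1\le d\le\infty$ and $m=\min(k,d)$. Satisfiability of $\Pi_k$ formulae of modal depth at most $d$ is $\Sigma^{m\rm Exp}_{k-m+1}$-complete. The same holds for $\Sigma_{k+1}$ formulae.*

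*Proof.* The upper bound is Proposition 3.4. For the lower bound, put $j=k-m+1$ and take an instance from Lemma 2.1.

The root will be an $m$-counter. Its children are called *cells*, and their two values are coordinates in $[0,N)^2$. Abbreviate $\mathrm{eq}^s_{m-1,1}$ and $\mathrm{succ}^s_{m-1,1}$ by $\mathrm{eq}^s$ and $\mathrm{succ}^s$. The formula
$$\mathrm{grid}=\mathrm{cnt}_m\wedge\forall X,Y\Big(\mathrm{eq}^1(X)\wedge\mathrm{eq}^2(X)\to\neg\big(\Diamond(X\wedge Y)\wedge\Diamond(X\wedge\neg Y)\big)\Big)$$
says that the root is an $m$-counter with exactly one cell at each position. It has both finite and serial models.

Regard the tiles and $w_1,\dots,w_j$ as variables, and read a set of tiles as a disjunction. Let $\mathrm{tile}$ be the conjunction of three formulae. The first says, without quantifiers, that every cell carries exactly one tile and satisfies
$$(\mathrm{zero}^1_{m-1}\to\Gamma_L)\wedge(\mathrm{max}^1_{m-1}\to\Gamma_R)\wedge\Big(\mathrm{zero}^2_{m-1}\to\bigvee_e\big((w_1\cdots w_j=e)\wedge\Gamma_e\big)\Big).$$
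The second is
$$\forall X,Y\Big(\mathrm{succ}^1(X,Y)\wedge\mathrm{eq}^2(X\vee Y)\to\bigwedge_{(\gamma,\gamma')\notin H}\neg\big(\Diamond(X\wedge\gamma)\wedge\Diamond(Y\wedge\gamma')\big)\Big).$$
The third is the same with $V$ for $H$ and the superscripts exchanged.

Both $\mathrm{grid}$ and $\mathrm{tile}$ are in $\Pi_m$ and have modal depth $m$. Their size is polynomial, as $m$ and $j$ are fixed. In any model of $\mathrm{grid}$, the interpretations of $w_i$ on the first row range over all of $\{0,1\}^N$. By Lemma 4.1, $\exists\Gamma\,\mathrm{tile}$ says that these words are tileable.

So the instance is positive exactly when the following formula is satisfiable:
$$\mathrm{grid}\wedge\exists w_1\forall w_2\cdots\exists w_j\,\exists\Gamma\ \mathrm{tile}\quad\text{for odd }j,$$
$$\mathrm{grid}\wedge\exists w_1\forall w_2\cdots\forall w_j\,\forall\Gamma\ \neg\mathrm{tile}\quad\text{for even }j.$$
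This formula has modal depth $m\le d$ and lies in $\Sigma_{j+m}=\Sigma_{k+1}$. ∎

**Theorem 4.4.** *Let $B\ge2$ and $k\ge1$. On trees of degree at most $B$, satisfiability of $\Pi_k$ formulae is $\Sigma_k^{1\rm Exp}$-complete.*

*Proof.* Truncated models have exponential size. Guess one, choose the $k-1$ outer blocks alternately, and evaluate the last block by Lemma 3.1.

For hardness, take the formula above with $m=1$ and $j=k$. Replace $\Diamond$ by $\Diamond^{2n}$ and $\Box$ by $\Box^{2n}$. The nodes at depth $2n$ now play the part of the cells. The full binary tree has the required $2^{2n}$ of them. ∎

## 5. How many variables are needed?

We count all variable names, whether free or bound. A name may be quantified repeatedly. The idea is to store a whole labelling in one variable, and to simulate a quantifier block by copying it, with changes, into a second variable.

Let $\phi=Q_kP_k\cdots Q_1P_1\psi$ be any prenex formula, with modal depth $\delta$ and variables $r_1,\dots,r_s$. Here $k$ need not be fixed.

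Given a tree $T$ and a variable $x$, call a node *real* if its depth is at most $\delta$ and all nodes on the path to it, except possibly the root, satisfy $x$. Let $T[x]$ be the tree of real nodes in which $r_l$ is interpreted by
$$\mathrm{get}_l(x)=\Diamond(\neg x\wedge\Diamond^lx).$$
Put $\Box_x\chi=\Box(x\to\chi)$. Then $\mathrm{All}_x\chi=\bigwedge_{h\le\delta}\Box_x^h\chi$ says that $\chi$ holds at all real nodes. Define
$$\mathrm{ok}(x)=\mathrm{All}_x\Diamond(\neg x\wedge\Diamond^s\top),$$
$$\mathrm{same}_i(x,y)=\mathrm{All}_x\Big(\Box(x\leftrightarrow y)\wedge\bigwedge_{r_l\notin P_i}\big(\mathrm{get}_l(x)\leftrightarrow\mathrm{get}_l(y)\big)\Big).$$
In the serial case, add the conjunct $\bigwedge_{h<\delta}\Box_x^h\Diamond x$ to $\mathrm{ok}(x)$.

Obtain $\theta_0$ from $\psi$ by replacing each $r_l$ with $\mathrm{get}_l(x_0)$ and relativising the modalities of $\psi$ to $x_0$. For $i\ge1$, put
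$$\theta_i=\begin{cases}\exists x_{i-1}\,(\mathrm{same}_i(x_i,x_{i-1})\wedge\theta_{i-1})&\text{if }Q_i=\exists,\\ \forall x_{i-1}\,(\mathrm{same}_i(x_i,x_{i-1})\to\theta_{i-1})&\text{if }Q_i=\forall.\end{cases}$$
The formula $\phi^*=\mathrm{ok}(x_k)\wedge\theta_k$ is computable in polynomial time.

**Lemma 5.1.** *The formulae $\phi$ and $\phi^*$ are equisatisfiable. If they are satisfiable, then $\phi^*$ has a model in which $x_k$ holds exactly at the nodes with at least two children.*

*Proof.* Assume $\mathrm{ok}(x)$. If $\mathrm{same}_i(x,y)$ holds, then $x$ and $y$ agree on all children of real nodes. Hence $\mathrm{ok}(y)$ holds, and $T[y]$ is a $P_i$-variant of $T[x]$.

Every $P_i$-variant arises in this way. For a real node $v$ and $1\le l\le s$, let $S_{v,l}$ be the set of nodes at distance $l$ below the $\neg x$-children of $v$. These sets are nonempty and pairwise disjoint. They contain no real node and no child of a real node. Make $y$ constantly true or false on $S_{v,l}$, according to the desired value of $r_l$ at $v$, and equal to $x$ elsewhere.

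By induction on $i$, whenever $\mathrm{ok}(x_i)$ holds,
$$T\models\theta_i\iff T[x_i]\models Q_iP_i\cdots Q_1P_1\psi.$$
So a model of $\phi^*$ yields a truncated model of $\phi$.

Conversely, take a truncated model of $\phi$. Attach two copies of the following tree below every node $v$. Its root has one child. For $1\le l\le s$, its nodes of depth $l$ have two children if $r_l$ holds at $v$, and one child otherwise. In the serial case, continue all leaves by infinite paths. Let $x_k$ mark the nodes with at least two children. Then $\mathrm{ok}(x_k)$ holds, and $T[x_k]$ is the original model. ∎

**Theorem 5.2.**

1. *Satisfiability is Tower-complete with two variables.*
2. *Satisfiability is NExpTime-complete with one variable.*
3. *For every $k\ge1$, satisfiability of $\Pi_k$ formulae remains $k$-NExpTime-complete with two variables. It also remains so for prenex formulae with exactly $k$ quantifiers and one free variable.*

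*Proof.* The only free variable of $\theta_i$ is $x_i$. We may therefore name the variables $x_i$ alternately $p$ and $q$. Item 1 follows from Lemma 5.1 and the Tower-completeness of the full logics [BD22].

If $\phi$ is in $\Pi_k$, so is $\phi^*$. With distinct names $x_i$, its prenex form has exactly $k$ quantifiers. Item 3 thus follows from Theorem 4.3.

For hardness in item 2, take $\phi\in\Pi_1$. In $\phi^*$, rename $x_0$ to $p$, and replace $x_1$ by the closed formula $\exists p\,(\Diamond p\wedge\Diamond\neg p)$. That formula defines the nodes with at least two children, so Lemma 5.1 applies.

For membership, let $\phi$ have one variable and modal depth $\delta$, with $\forall$ written as $\neg\exists\neg$. Every subformula $\theta=\exists p\,\chi$ is closed. Give it a fresh variable $r_\theta$, and let a prime denote the replacement of maximal quantified subformulae by their variables. Consider
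$$\phi'\wedge\bigwedge_{\theta=\exists p\chi}\ \bigwedge_{h\le\delta}\Box^h(r_\theta\leftrightarrow\exists p\,\chi').$$
A model of $\phi$ satisfies this formula once each $r_\theta$ is interpreted by $\theta$. Conversely, in any model of this formula, induction on $\theta$ shows that $r_\theta$ agrees with $\theta$ at depths up to $\delta$ minus the modal depth of $\theta$. So $\phi$ holds there. The displayed formula is in $\Sigma_2$, and Theorem 4.3 applies. ∎

## 6. Transitive modalities

Four further logics are shown to be Tower-complete in [BD22]. The first is $\mathsf{QCTL}^t_{\mathbf F}=\mathsf{QS4}^t$, which has the modality $\mathbf{EF}$ ("at this node or some descendant") on serial trees. The dual of $\mathbf{EF}$ is $\mathbf{AG}$. The other three have the modality $\mathbf{EXEF}$ ("at some proper descendant"). They are $\mathsf{QCTL}^t_{\mathbf{XF}}$ on serial trees, $\mathsf{QK4}^t$ on all trees, and $\mathsf{QGL}^t$ on finite trees.

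Quantifiers do not commute with these modalities, so we measure alternation on prenex formulae.

**Theorem 6.1.** *For each of these four logics, satisfiability is:*

1. *Tower-complete with two variables, and in 2-ExpTime with one variable;*
2. *ExpSpace-complete for prenex $\Pi_1$ formulae;*
3. *$(k+1)$-ExpTime-complete for prenex $\Pi_k$ formulae, for every $k\ge2$.*

The proof is in the appendix. From two blocks onwards, a transitive modality is thus as hard as all of $\mathsf{CTL}$. The case of one block is different because its models need only a limited amount of nested branching (Lemma A.1).

## 7. Conclusion

For $\mathsf{QCTL}^t_{\mathbf X}$, each quantifier block costs one exponential until the modal depth is exhausted. Each further block costs one alternation. Two variable names suffice for the full tower, and one does not.

We have not classified the fragments in which both the number of variables and the modal depth are fixed, since the encoding of Section 5 increases the depth. For the transitive logics with one variable, we prove only an upper bound.

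## Appendix A. Proof of Theorem 6.1

We write lower-bound formulae with $\mathbf{EF}$. Replacing $\mathbf{EF}\chi$ by $\chi\vee\mathbf{EXEF}\chi$ is an elementary translation, and a polynomial one when the modal depth is constant.

We use the following result of [LM14]. On serial trees, satisfiability is in $(k+1)$-ExpTime for $\mathsf Q^k\mathsf{CTL}$, the fragment of quantified $\mathsf{CTL}$ with at most $k$ nested quantifier blocks.

This bound extends to our other tree classes as in [BD22]. Relativise the modalities to a fresh variable $\mathit{in}$, and require $\mathit{in}\wedge\mathbf{AG}(\neg\mathit{in}\to\mathbf{AG}\neg\mathit{in})$. For finite trees, also require $\mathbf{AF}\neg\mathit{in}$. This proves the upper bound in item 3.

### A.1 The number of variables

With one variable, name the quantified subformulae as in Theorem 5.2, using the constraints $\mathbf{AG}(r_\theta\leftrightarrow\exists p\,\chi')$. The result lies in $\mathsf Q^1\mathsf{CTL}$, which gives the 2-ExpTime bound.

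For hardness with two variables, we define the layers used in [BD22] by closed formulae. On serial trees, let
$$\mathrm{ht}_0=\forall p,q\,\big(\mathbf{AG}(\mathbf{AG}p\to q)\vee\mathbf{AG}(\mathbf{AG}q\to p)\big).$$
This is the linearity axiom, and it says that the subtree is a path. On the other classes, let $\mathrm{ht}_0=\neg\mathbf{EXEF}\top$. The formula
$$\mathrm{ht}_{h+1}=\forall p\,\big(p\to\mathbf{AG}(p\vee\mathrm{ht}_h)\big)$$
says that all proper descendants satisfy $\mathrm{ht}_h$. By induction, $\mathrm{ht}_h$ implies $\mathrm{ht}_{h+1}$.

For $h\ge1$, a node has *layer* $h$ if it satisfies $R_h=\mathrm{ht}_h\wedge\neg\mathrm{ht}_{h-1}$. A node of layer $h\ge2$ has a descendant of layer $h-1$. Every such descendant is a child, since an intermediate node would have layer strictly between $h-1$ and $h$.

Let $\phi$ be a two-variable $\mathsf{QCTL}^t_{\mathbf X}$ formula of modal depth $\delta$. Translate it by $(\Diamond\chi)^h=\mathbf{EF}(R_{h-1}\wedge\chi^{h-1})$, and homomorphically otherwise.

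In a model of $R_{\delta+1}\wedge\phi^{\delta+1}$, follow the edges that lower the layer by one, down to layer $1$. They form a tree with all leaves at depth $\delta$, and this tree satisfies $\phi$.

Conversely, take a truncated model of $\phi$. Below each leaf attach two infinite paths in the serial case, and two leaves otherwise. The original nodes of depth $i$ then have layer $\delta+1-i$, so the translation holds. Theorem 5.2 completes the proof of item 1.

### A.2 Hardness for $k\ge2$

**Simulating $\Diamond$.** Let $\theta=Q_kP_k\cdots Q_1P_1\psi$ be a $\Pi_k$ formula over $\Diamond$, of modal depth $\delta$. We express $\mathbf{AG}\theta$ by a prenex $\Pi_k$ formula over $\mathbf{EF}$.

The formula $\forall y\,\mathbf{AG}(L\wedge y\to\mathbf{AG}(L\to y))$ says that $L$ is an antichain. For antichains $L,L'$, consider
$$\mathbf{AG}\big(L\to\neg L'\wedge\mathbf{AG}(\mathbf{EF}L'\to L\vee L')\big),$$
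$$\forall y\,\neg\mathbf{EF}\big(L\wedge\mathbf{EF}y\wedge\mathbf{AG}(y\to\neg L\wedge\neg L')\wedge\mathbf{AG}(\mathbf{EF}y\to L\vee y)\big).$$
The first says that the $L'$-nodes in the subtree of an $L$-node are children of it. The second says that all children of $L$-nodes lie in $L'$. Indeed, a child outside $L'$ gives a singleton counterexample $y$. Conversely, in any counterexample, the first step towards a $y$-node reaches a child in $y$, and hence outside $L'$.

Let $\Lambda$ be the prenex $\Pi_1$ formula stating that $L_0,\dots,L_\delta$ are antichains and that consecutive ones are related in this way. With $(\Diamond\chi)^i=\mathbf{EF}(L_{i+1}\wedge\chi^{i+1})$, take
$$\forall L_0,\dots,L_\delta\,\big(\Lambda\to Q_kP_k\cdots Q_1P_1\,\mathbf{AG}(L_0\to\psi^0)\big).$$
Under $\Lambda$, the subtrees of the $L_0$-nodes are disjoint, so the conclusion says that all these nodes satisfy $\theta$. Any single node can serve as $L_0$. The formula is therefore equivalent to $\mathbf{AG}\theta$. Since $k\ge2$, the existential quantifiers of $\neg\Lambda$ can join the block $P_{k-1}$.

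**Encoding a machine.** The class $(k+1)$-ExpTime equals alternating $k$-exponential space [CKS81]. Take such a machine, with its input stored in its finite control. Assume that it has two choices per step and that all its computations halt within space $N=t(k,n)$. Define tiles, $H$, $\Gamma_L$ and $\Gamma_R$ as in Lemma 2.1, with one vertical relation $V_e$ for each choice $e\in\{0,1\}$.

Obtain $\mathrm{row}$ from $\mathrm{tile}$, with $m=k$, by removing the first-row condition, the vertical constraint, and the premise $\mathrm{eq}^2$. At a $k$-counter satisfying $\mathrm{row}$, the overlap constraints force cells with equal addresses to carry equal tiles. Such a node therefore spells a word of length $N$.

We use variables $\mathit{init}$, $\mathit{conf}$, $\mathit{tape}$ and a choice bit $c$. Let $\theta$ say that $\mathit{init}$ implies $\mathit{conf}$, and that every $\mathit{conf}$-node satisfies the following.

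1. It has a $\mathit{tape}$-child, and all its $\mathit{tape}$-children satisfy $\neg\mathit{conf}\wedge\mathrm{cnt}_k\wedge\mathrm{row}$.
2. If it satisfies $\mathit{init}$, its tapes spell the initial configuration, which is blank apart from the initial state.
3. If one of its tapes contains an existential state, it has a $\mathit{conf}$-child. If one contains a universal state, it has $\mathit{conf}$-children with both values of $c$.
4. For $e\in\{0,1\}$,
$$\forall X,Y\Big(\mathrm{eq}^*(X\vee Y)\to\bigwedge_{(\gamma,\gamma')\notin V_e}\neg\big(E(X\wedge\gamma)\wedge\Diamond(\mathit{conf}\wedge c{=}e\wedge E(Y\wedge\gamma'))\big)\Big).$$

Here $E\chi=\Diamond(\mathit{tape}\wedge\Diamond\chi)$. The formula $\mathrm{eq}^*$ is $\mathrm{eq}^1_{k-1,1}$ with every outermost $\Diamond\chi$ replaced by $E\chi\vee\Diamond(\mathit{conf}\wedge E\chi)$. It treats the cells of the current tapes and of the successor tapes as children of a single node. These cells have disjoint subtrees, so Lemma 4.1 applies. Thus condition 4 says that successor tapes follow the chosen transition.

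The formula $\theta$ is in $\Pi_k$ and has constant modal depth. An accepting computation tree gives a finite model of $\mathit{init}\wedge\mathbf{AG}\theta$, which can be made serial by unlabelled paths. Conversely, choosing one tape at each $\mathit{conf}$-node of a model gives a computation tree without rejecting states. It is accepting because all computations halt. This proves item 3.

### A.3 Hardness for $k=1$

Given $n$ in unary, $\Gamma,H,V$, and tiles $\gamma_0,\gamma_f$, it is ExpSpace-hard to decide whether some rectangle of width $2^n$ has a tiling that starts with $\gamma_0$ and ends with $\gamma_f$ [vEB97].

Label every node by a triple $(a,c,\gamma)\in[0,2^n)\times\mathbb Z_3\times\Gamma$, written in bits $r_i$. Call $c$ the *colour*. Require the following.

1. The root has label $(0,0,\gamma_0)$, and some node has $a=2^n-1$ and tile $\gamma_f$.
2. A child of a node labelled $(a,c,\gamma)$ has the same label, or a label $(a+1,c,\gamma')$ with $(\gamma,\gamma')\in H$, or, when $a=2^n-1$, a label $(0,c+1,\gamma')$.
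3. If a path leads from $(a,c,\gamma)$ to $(a,c+1,\gamma')$ and avoids colour $c+2$, then $(\gamma,\gamma')\in V$.

A tiling listed row by row gives a model, with its last label repeated forever in the serial case. Conversely, the path provided by condition 1 lists a tiling once repetitions are deleted.

It remains to express conditions 2 and 3. Let
$$\mathrm{unif}(Y)=\bigwedge_i\neg\big(\mathbf{EF}(Y\wedge r_i)\wedge\mathbf{EF}(Y\wedge\neg r_i)\big).$$
At a node $u$ satisfying $\mathbf{EF}Y\wedge\mathrm{unif}(Y)$, the formulae $\mathbf{EF}(Y\wedge r_i)$ give the common label of the $Y$-nodes in its subtree. This label can then be compared with that of $u$ without quantifiers.

Condition 2 fails exactly when, for some $Y$, such a node $u$ satisfies $\neg Y\wedge\mathrm{unif}(\neg Y\wedge\mathbf{EF}Y)$ and the two labels form a forbidden pair. To see this, consider the first edge entering $Y$ on a path from $u$. In the other direction, take $Y$ to be a singleton.

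Condition 3 fails exactly when, for some $Y$, such a node $u$ has colour $c$, satisfies $\mathbf{AG}(\mathbf{EF}Y\to\text{colour}\ne c+2)$, and the two labels violate condition 3.

All the requirements thus form a prenex $\Pi_1$ formula of polynomial size and constant modal depth.

### A.4 Membership for $k=1$

Consider $\forall P\,\psi$, and let $D$ be the set of subformulae of $\psi$. The *content* of a forest is the set of members of $D$ that hold at some node of it.

Suppose that a node has label $a$ and that the forest below it has content $g$. Then the subformulae true at this node form a set $s(a,g)$ determined by $a$ and $g$. Whether $\chi\in s(a,g)$ depends only on $a$ and on which proper subformulae of $\chi$ lie in $g$. Induction on subformulae gives two facts, valid also for infinitely many simultaneous changes.

- (R) Replacing disjoint subtrees by subtrees with the same contents preserves truth at the remaining nodes.
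- (I) Attaching a subtree to a node preserves truth at the old nodes, and the overall content, if its content is included in that of the forest already below that node.

Let $A(F)$ be the set of contents of the $P$-variants of $F$. Let $\hat A(F)$ be its upward closure in $2^D$.

No tree has *rank* $0$. A tree has rank at most $r\ge1$ if it has a finite or infinite path from the root, called a *spine*, such that all subtrees hanging off this path have rank at most $r-1$.

**Lemma A.1.** *Every tree $T$ can be pruned, without creating leaves, to a tree $T'$ of rank at most $2^{|D|}+1-|\hat A(T)|$ with $A(T')\subseteq A(T)$.*

*Proof.* We use downward induction on $|\hat A(T)|$. Write $T_v$ for the subtree at $v$. The set $\hat A(T_v)$ can only grow as $v$ moves down the tree. Hence $R=\{v:\hat A(T_v)=\hat A(T)\}$ is closed under ancestors.

We shall choose a spine inside $R$ and delete the hanging subtrees rooted in $R$, obtaining a tree $T^\circ$. We claim that for every variant of $T^\circ$, some $g\in\hat A(T)$ is included in the content below each node where a deletion occurred.

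Assume the claim. Every deleted subtree then has a variant with content included in $g$. Reattaching these variants and using (I) gives $A(T^\circ)\subseteq A(T)$. The remaining hanging subtrees have strictly larger $\hat A$. Pruning them by induction and using (R) proves the lemma.

*Case 1: some $v\in R$ has no child in $R$.* Take the path to $v$ as the spine. Deletions occur only above $v$, so we may take for $g$ the content of the variant of $T_v$.

*Case 2: every node of $R$ has a child in $R$.* For $w\in R$, let $F_w$ be the forest of its children outside $R$. The *kind* of $w$ consists of its label and $A(F_w)$. There are finitely many kinds.

Choose $v\in R$ so that the set $K$ of kinds occurring in $R\cap T_v$ is minimal. Every kind in $K$ then occurs infinitely often below every node of $R\cap T_v$. Choose an infinite spine in $R$ that passes through $v$ and meets each kind in $K$ infinitely often.

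In a variant of $T^\circ$, the contents of the subtrees along the spine decrease. So they equal some $g$ from a node below $v$ onwards. This $g$ is included in the content below every spine node. It remains to show that $g\in\hat A(T)$.

Each spine node $w$ beyond that point gives an *option* for its kind: the pair $(a',g')$ formed by its variant label and the content of the variant of $F_w$. Every kind in $K$ has an option, and $g$ is the union of the sets $g'\cup s(a',g)$ over all options.

Assign to each node of $R\cap T_v$ an option for its kind, in such a way that every option is used strictly below every such node. These are countably many requirements, and each can be met at a node not yet assigned. Relabel $T_v$ accordingly.

We show by induction on $\chi$ that $\chi$ lies in the content below any node of $R\cap T_v$ exactly when $\chi\in g$. By the induction hypothesis, $\chi$ holds at such a node with label $a'$ exactly when $\chi\in s(a',g)$. Since all options are used below each of these nodes, $\chi$ occurs below it exactly when $\chi\in g'\cup s(a',g)$ for some option. This is equivalent to $\chi\in g$.

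Hence this variant of $T_v$ has content $g$, and $g\in A(T_v)\subseteq\hat A(T)$. ∎

**The algorithm.** For $B\subseteq2^D$, let $\mathrm{Tree}(r,B)$ ask whether the class contains a tree $T$ of rank at most $r$ with $A(T)\subseteq B$. Let $\mathrm{Forest}(r,B)$ ask the same for a finite forest of such trees.

The formula $\forall P\,\psi$ holds at $a(F)$ exactly when
$$A(F)\subseteq B_a=\{g:\psi\in s(a',g)\text{ for all }P\text{-variants }a'\text{ of }a\}.$$
By Lemma A.1, it suffices to test $\mathrm{Forest}(2^{|D|}+1,B_a)$ for every label $a$, requiring a nonempty forest in the serial case.

To decide $\mathrm{Forest}(r,B)$, guess sets $B_1,B_2,\dots$ one at a time, each satisfying $\mathrm{Tree}(r,B_i)$. Keep only their elementwise union, and check at the end that it is included in $B$.

To decide $\mathrm{Tree}(r,B)$ for $r\ge1$, describe a spine by a word of letters $(a_i,B_i)$, each satisfying $\mathrm{Forest}(r-1,B_i)$. The word is finite for finite trees, and finite or infinite for arbitrary trees. For serial trees we may take it infinite, by prolonging the spine into a hanging subtree.

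Call the word *bad* if the following nondeterministic automaton accepts it. The automaton guesses variants $a_i'$ of $a_i$, elements $g_i'\in B_i$, and sets $g_i\subseteq D$, where the set after the last position of a finite word is empty. With $h_i=g_i'\cup g_{i+1}$, it checks that:

- $g_0\notin B$, and $g_i=h_i\cup s(a_i',h_i)$ for all $i$;
- every element of $g_i$ belongs to $g'_j\cup s(a'_j,h_j)$ for some $j\ge i$.

If the $g_i'$ are the contents of the hanging forests, induction on subformulae shows that the equations and the second condition hold exactly when the $g_i$ are the contents along the spine. So a word that is not bad yields a tree $T$ with $A(T)\subseteq B$. Conversely, such a tree of rank at most $r$ yields a word that is not bad, by taking for $B_i$ the exact sets $A$ of its hanging forests.

The automaton is a Büchi or finite-word automaton with $2^{O(|D|)}$ states. A word that it rejects can be searched for in space polynomial in this number, by complementing it on the fly [SVW87]. Letters are guessed one at a time and tested by a recursive call. By Savitch's theorem, each level of the recursion uses deterministic exponential space. There are exponentially many levels, so the total space is exponential. This completes the proof of Theorem 6.1. ∎
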